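# Formation of Cluster Attractors from Random Starts in the Globally Coupled Map Lattice and its Extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the turbulent regime of the globally coupled map lattice, a periodic window of the logistic map can appear as an attractor of equally populated clusters. The known tuning condition tells where this attractor exists, but not whether a random start reaches it. We answer that question for long windows accumulating at a mixing Misiurewicz parameter, with coupling of the order of the window width. We prove that the captured fraction of maps obeys a closed rate equation, and that formation on the natural time scale requires a second tuning condition. When both conditions hold, the whole lattice converges to the cluster attractor with probability tending to one as its size grows, and the populations equalize by themselves. The same holds for power law couplings with exponent up to the lattice dimension.

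## I. INTRODUCTION

The globally coupled map lattice (GCML) of Kaneko [1] consists of logistic maps interacting through their mean field. At high nonlinearity and weak coupling one expects incoherent motion. Shimada [2] found numerically that a random configuration can instead fall into three equally populated clusters in period three motion. He saw the same window in an extended lattice with power law couplings (EGCML). Equal populations make the mean field constant, and a constant field only lowers the nonlinearity of each map [3]. Requiring the lowered value to lie in the period three window gave him a tuning condition on the coupling.

Shimada and Kikuchi [4] extended this condition to other windows, named the states maximally symmetric cluster attractors (MSCA), and studied their linear stability. Nonlocal lattices were surveyed in [5]. Related stationary states were constructed by Just [6] and by Parravano and Cosenza [7]. Shibata and Kaneko [8] described qualitatively how a moving mean field opens and closes a window.

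As noted in [4,7], the tuning condition does not say that the maps will find the attractor. This is a global problem. The mean field moves during a long chaotic transient, and the statistics of the logistic map can change completely under a tiny change of its parameter. The rigorous theory of mean field coupled maps [9] mostly treats expanding or hyperbolic elements, which have no windows.

Here we prove formation for a large class of long windows. First, we follow the infinite lattice from an arbitrary initial density for all time. This yields a rate equation and a second tuning condition, which involves the turbulent mean field. Second, we prove that every map of a large finite GCML or EGCML is captured. To our knowledge no such result was available for weakly coupled chaotic logistic maps.

We borrow three ideas: the quadratic scaling of narrow windows [10], Misiurewicz's use of convex densities [11], and Bowen's volume argument for hyperbolic sets [12]. For a single map, a universal law for the transient time in a narrow window was found by Jacobs, Ott and Hunt [13]. Our rate equation is a self-consistent counterpart of that law.

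Section II sets up the models and Sec. III states the results. Section IV treats one map in a prescribed field. We make the field self-consistent in Sec. V and pass to the finite lattice in Sec. VI. Section VII concerns a fixed chaotic element map, and Sec. VIII concludes.

## II. MODEL CONSTRUCTION

### A. The lattices

With $f_a(x)=1-ax^2$, the maps evolve by

$$x_i(t+1)=(1-\varepsilon)f_a(x_i(t))+\varepsilon h_i(t),\qquad h_i(t)=\sum_{j=1}^N J_{ij}f_a(x_j(t)). \tag{2.1}$$

We assume

$$J_{ij}\ge0,\qquad \sum_jJ_{ij}=1,\qquad (\log N)\max_i\sum_jJ_{ij}^2\to0\quad(N\to\infty). \tag{2.2}$$

GCML has $J_{ij}=1/N$. On a $d$-dimensional periodic lattice, normalized couplings decaying as $(\text{distance})^{-\alpha}$ satisfy (2.2) for $0\le\alpha\le d$. Indeed the sum of squares decays as a power of $N$ for $\alpha<d$, and as $(\log N)^{-2}$ for $\alpha=d$. The EGCML of [2] has $\alpha=d-1$.

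The initial values are independent, with a fixed law $\mu_0$ on $[-1,1]$ that has a density. In the *infinite lattice*, $h_i(t)$ is replaced by $h(t)=\int f_a\,d\mu_t$, where $\mu_t$ is the law of one map at time $t$.

### B. The windows

Take parameters $a_p\to a_*$, along a sequence $p\to\infty$, such that $0$ has period $p$ under $f_{a_p}$. We require:

**(I)** The other points of the cycle stay outside a fixed interval $(-\delta,\delta)$.

**(II)** The map $f_{a_*}$ has only repelling cycles and is topologically mixing on its core $[1-a_*,1]$.

Then $a_*$ is a Misiurewicz parameter, and $f_{a_*}$ has an absolutely continuous invariant probability $\nu$ [11]. Let $\langle\psi\rangle_p$ be the average of a function $\psi$ over the cycle. Passing to a subsequence, define the turbulent and periodic mean fields

$$h_0=\int x\,d\nu,\qquad h_1=\lim\langle x\rangle_p .$$

We also need

$$E=(f_{a_p}^{\,p-1})'(1),\qquad L=|E|,\qquad Q=\sum_{k\ge0}\frac1{(f_{a_*}^k)'(1)},\qquad \gamma=\frac1{a_*}\frac{d\nu}{dx}(0). \tag{2.3}$$

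Here $L$ grows exponentially with $p$ [14], $\gamma>0$ [11], and $Q>0$ by Tsujii's transversality theorem [15]. We measure the parameters in units of the window:

$$a=a_p-\frac{A}{QL^2},\qquad \varepsilon=\frac{K}{a_pQL^2},\qquad K\ge0. \tag{2.4}$$

For an uncoupled map and $p\to\infty$, the window opens at $A=1/4$, doubles its period at $A=-3/4$, and closes at $A=-2$.

## III. PHASE STRUCTURE NEAR A WINDOW

### A. The two tuning conditions

Suppose a fraction $m$ of the maps is spread evenly over the cycle and the rest is turbulent. The effective position in the window is then

$$\lambda(m)=A+K\,[\,2-(1-m)h_0-mh_1\,]. \tag{3.1}$$

While $\lambda(m)\in(-2,1/4)$, let $m(\tau)$ solve

$$\frac{dm}{d\tau}=\gamma\,(1-m)\left(1+\sqrt{1-4\lambda(m)}\right),\qquad m(0)=0. \tag{3.2}$$

**Theorem 1 (infinite lattice).** Let $\psi$ be continuous and let $t_p\to\infty$, however slowly.

(a) Suppose that $\lambda(0)$ and $\lambda(1)$ both lie in $(-2,1/4)$. Then, as $p\to\infty$,

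$$\int\psi\,d\mu_t-[1-m(t/L)]\int\psi\,d\nu-m(t/L)\,\langle\psi\rangle_p\longrightarrow0 \tag{3.3}$$

uniformly over **all** $t\ge t_p$. For large $p$, almost every map is eventually confined to $p$ bands of width $O(1/L)$ around the cycle. The fractions $\theta_r$ that visit the central band at times $t\equiv r \pmod p$ satisfy

$$\sum_{r=1}^p|\theta_r-1/p|\longrightarrow0. \tag{3.4}$$

(b) If $\lambda(0)\notin[-2,1/4]$, then (3.3) holds with $m\equiv0$ on $t_p\le t\le TL$, for every fixed $T$.

(c) If $\lambda(0)\in(-2,1/4)$ and $\lambda(1)\notin[-2,1/4]$, then (3.3) holds on $t_p\le t\le TL$, for every $T$ before $\lambda(m(\tau))$ reaches the edge of the window.

**Theorem 2 (finite lattice).** In case (a), suppose that $u\mapsto u^2+\lambda(1)$ has an attracting cycle, of period $\ell$. Fix a sufficiently large $p$. With probability tending to one as $N\to\infty$, the whole lattice converges to a linearly stable orbit of period $\ell p$. The band populations tend in probability to the $\theta_r$. The maps form at most $\ell p$ clusters, whose diameters vanish for GCML and tend in probability to zero under (2.2).

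The extra hypothesis holds for an open dense set of values $\lambda(1)$ [16]. The range $-3/4<\lambda(1)<1/4$ has $\ell=1$ and gives the MSCA. All estimates are locally uniform in $(A,K)$.

The condition on $\lambda(1)$ is the tuning condition of [2,4] in scaled form. The condition on $\lambda(0)$ is the new one. Together they require

$$K\,|h_1-h_0|<9/4. \tag{3.5}$$

### B. The windows next to $a=2$

Take the last window of each period. Its cycle lingers near $x=-1$ and reaches $0$ through points close to $-\cos(\pi/2^j)$, $j=\dots,3,2$. Hence

$$h_0=0,\quad h_1=-1,\quad Q=\tfrac23,\quad \gamma=\frac1{2\pi},\quad L\sim4^{p-1}\prod_{j\ge2}\cos\frac{\pi}{2^j}=\frac{4^p}{2\pi}.$$

Thus $\varepsilon\sim3\pi^2K\,16^{-p}$, and capture takes of order $4^p$ steps. A random start forms the MSCA when

$$-\tfrac34<A+3K<\tfrac14\qquad\text{and}\qquad A+2K>-2 . \tag{3.6}$$

At $A=-3$ the element map is already beyond the end of the window, and the MSCA forms for every $K\in(3/4,13/12)$. At $A=-7$ it exists and is stable for every $K\in(25/12,29/12)$, by Sec. VI A. Yet the second condition fails there, and the lattice stays turbulent on the capture time scale.

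## IV. A SINGLE MAP IN A PRESCRIBED FIELD

In the variable $z=-a(1-\varepsilon)x$, a map in a field $h(t)$ obeys $z(t+1)=z(t)^2+c_t$ with $c_t=-a(1-\varepsilon)(1-\varepsilon+\varepsilon h(t))$. By (2.4),

$$c_t=-a_p+\frac{e_t}{QL^2},\qquad e_t=A+K(2-h(t))+o(1). \tag{4.1}$$

In this section $e_t$ is a given bounded sequence. Constants $C$ and $q<1$ may change from line to line but do not depend on $p$ or on time. The symbol $o(1)$ refers to $p\to\infty$.

### A. Three known facts

**(F1)** Let $g(z)=z^2+c$, and let the open set $V$ contain $0$ and all nonrepelling cycles. Then, uniformly in $z$,

$$\sum_y|(g^n)'(y)|^{-1}\le Cq^n .$$

The sum runs over those $y\in g^{-n}(z)$ whose iterates before time $n$ avoid $V$ and stay in a fixed bounded interval.

This is Mañé's hyperbolicity theorem, together with bounded distortion and exponential escape from a hyperbolic Cantor set [14]. The supremum of the sum is submultiplicative, so it suffices that it be less than one for a single $n$. Applying this to a slightly smaller $V$ shows that the bound persists for sequences of maps $C^1$-close to $g$.

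**(F2)** Let $\rho$ be the density of $\nu$ in the variable $z$. It is continuous near $0$, with $\rho(0)=\gamma$. Under $z^2-a_*$, every probability density on the interval of bounded orbits converges to $\rho$ in $L^1$ [11].

**(F3)** A composition of quadratic maps has negative Schwarzian derivative. So for each inverse branch $\phi$, the function $|\phi'|^{-1/2}$ is concave, and $|\phi'|$ is convex [11].

### B. The return map

Let $\zeta_k$ be the critical cycle of $z^2-a_p$, with $\zeta_0=\zeta_p=0$. Put $d_k=\prod_{0<j<k}2\zeta_j$, so that $d_p=E$. By (I) and (F1), $|d_j/d_k|\le Cq^{k-j}$ for $j\le k\le p$.

Write $z(t)=u/E$ and $z(t+k)=\zeta_k+d_kw_k/L^2$. The evolution is exactly

$$w_1=u^2+\frac{e_t}Q,\qquad w_{k+1}=w_k+\frac{d_kw_k^2}{2\zeta_kL^2}+\frac{e_{t+k}}{Qd_{k+1}}. \tag{4.2}$$

Put $\xi_k=|d_k|(1+u^2)/L^2$. If $\xi_k\le\delta_1$ for a small constant $\delta_1$, induction gives $|w_j|\le C(1+u^2)$ for $j\le k$, and then

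$$w_k=u^2+\sum_{j=1}^k\frac{e_{t+j-1}}{Qd_j}+O\big(\xi_k(1+u^2)\big),\qquad \frac{\partial w_k}{\partial(u^2)}=1+O(\xi_k). \tag{4.3}$$

Also $\sum_s|\partial w_k/\partial e_s|\le C$. Fix $\delta_1$ so small that the derivative in (4.3) is within one percent of $1$, and that $|z(t+j)|\ge\delta/2$ for $1\le j\le\min(k,p-1)$.

The return map is $G_t(u)=Ez(t+p)=w_p$. If the field is within $\eta$ of a number $\lambda$ during the passage, then

$$G_t(u)=u^2+\lambda+O(\eta)+o(1) \tag{4.4}$$

in $C^1$ on bounded sets. We write $\beta(\lambda)=(1+\sqrt{1-4\lambda})/2$ for the larger fixed point of $u^2+\lambda$.

Note that $(2-a_p)L^2\to\infty$. Otherwise (4.3) would apply to $c_t\equiv-2$ and bring its critical orbit back near $0$. Hence $a<2$. Moreover the points with bounded forward orbit at time $t$ form an interval $I_t=[-B_t,B_t]$, where $B_t=\sqrt{B_{t+1}-c_t}$.

Choose a finite union $P$ of cycles of $z^2-a_*$ that meets every subinterval of the core of length $\delta_1/10$. These cycles are repelling, so each is shadowed within $o(1)$ by an orbit of (4.1), from any starting time. Fix a symmetric open interval $U\ni0$ of radius less than $\min(\delta,\delta_1)/2$, whose closure misses $P$. Let $U'$ be its middle half.

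Let $D_t$ be the component containing $0$ of the set of $z(t)$ for which $z(t+p)\in U$. By (4.3) its length is $O(L^{-1/2})$. We call the $p$ steps from a point of $D_t$ a *central passage*.

### C. The holes

We now place a hole $H_t=\{|u|<b_t\}$, with $b_t$ bounded, that has two properties.

**(H1)** An orbit starting at an end point of a hole returns to $U$ only by central passages.

**(H2)** Consider the chains of $j$ consecutive central passages that end at a given point, each passage starting outside the hole. Their reciprocal derivatives sum to at most $Cq^j$ in absolute value.

We need two kinds of fields.

*Inside the window.* Suppose $|e_t-\lambda_t|\le\eta$ with $\eta$ small. Here $\lambda_t$ stays in a compact subset of $(-2,1/4)$ and changes by $O(1/L)$ per step. Since $2\beta>1$, the positive inverse branches of the $G_t$ contract near $\beta(\lambda_t)$. There is therefore a unique sequence near $\beta(\lambda_t)$ with $G_t(b_t)=b_{t+p}$. Pulling back through $p$ returns gives

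$$|b_t-\beta(\lambda_t)|\le C\max_{t\le s\le t+p^2}|e_s-\lambda_s|+o(1). \tag{4.5}$$

Property (H1) is immediate. A point with $|u|\ge b_t$ is sent to $u\ge b_{t+p}$, with a derivative whose modulus is uniformly larger than one. So there are at most two chains of each length, and (H2) follows.

Since $\lambda>-\beta(\lambda)$ for $\lambda>-2$, we also have $G_t(H_t)\subset H_{t+p}$. These holes are true traps.

*Outside the window.* Suppose $|e_t-\lambda|\le\eta$ with $\lambda\notin[-2,1/4]$ and $\eta$ small. There is $b_0>0$ such that points with $|u|\le b_0$ escape to large $u$ under successive returns, without reentering $|u|\le b_0$. Given $0<b<b_0/2$, we find $b_t\in[b,2b]$ satisfying (H1).

Let $[v_j,y_j]$ be the successive images of $[b,2b]$. After boundedly many returns they lie where $uG'(u)/G(u)\ge3/2$. From then on $\log(y_j/v_j)$ grows geometrically. Stop at the first $j$ with $1+y_j^2>\delta_1L$. Then $y_j\le2\delta_1L$, and $y_j\ge2v_j$ because $j\to\infty$ with $p$.

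In the next passage, take the first $k\le p$ for which $\xi_k>\delta_1/4$ at $u=y_j$. Since $|2\zeta_i|\le4$, we still have $\xi_k\le\delta_1$. By (4.3) the image interval now has length at least $\delta_1/8$, and it lies within $o(1)$ of the core. It therefore contains a point whose orbit shadows $P$ and never enters $U$. We take its preimage as $b_t$.

For (H2), split a chain at the time it leaves a large fixed interval of $u$. Apply (F1) for $u^2+\lambda$ to the first part. The second part has at most two choices and expands by more than two per passage. The constants here may depend on $b$.

### D. The surviving maps

Start at a time $t_0$ with the uniform probability on $I_{t_0}$. Delete a map just after its first visit to a hole. Let $s_t$ be the density of the remaining maps, given pointwise by the sum over their preimages, and let $M_t=\int s_t$. On $U$, let $F_t$ be the part of $s_t$ that has *not* just completed a central passage.

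**Lemma.** For either kind of field and large $p$,

$$s_t\le CM_t\quad\text{on }U'. \tag{4.6}$$

As $p\to\infty$ and $t-t_0\to\infty$, uniformly over the fields,

$$s_t/M_t\to\rho\ \text{ in }L^1,\qquad F_t/M_t\to\rho\ \text{ uniformly on }U'. \tag{4.7}$$

The proof has four steps.

(1) *Convexity.* Follow an inverse branch contributing to $F_t(z)$ as $z$ moves over $U$. The critical point lies inside the holes, so the branch can be lost only by meeting an end point of a hole. By (H1), $z$ would then have arrived by a central passage. But that property cannot change along the branch, because $D_{t-p}$ is a full component of the preimage of $U$.

Every such branch thus extends over $U$, and $F_t$ is convex by (F3). Its integral is at most $M_t$. Hence $F_t\le CM_t$ on $U'$, with $C$ depending only on $U$.

(2) *The bound near zero.* Assume inductively that $M_{s+1}\ge(1-L^{-1/2})M_s$ for $s<t$. Tracing each map back through its latest consecutive central passages, we get from (H2)

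$$s_t\le C\sum_jq^jM_{t-jp}\le CM_t\quad\text{on }U'.$$

Here we used $pL^{-1/2}\to0$. It follows that $M_t-M_{t+1}\le CM_t/L$. This continues the induction and proves (4.6).

(3) *No concentration.* Sort the maps found in a set $Z$ at time $t$ by their last earlier visit to $U'$, at time $t-k$. By (F1), their positions at time $t-k+1$ lie in a set of measure at most $Cq^k|Z|$. Under squaring, a set of measure $v$ has a preimage of measure at most $2\sqrt v$. Including the maps that never visited $U'$, we obtain

$$\int_Zs_t\le C\sum_{k\ge1}M_{t-k}(q^k|Z|)^{1/2}+Cq^{t-t_0}|Z|\le CM_t|Z|^{1/2}. \tag{4.8}$$

(4) *The limit.* Let $\Omega$ consist of the points whose orbits under $z^2-a_*$ are bounded and visit $U$ at most once. It is compact, and it has measure zero by (F1).

By (H1), the orbit of an end point of a hole visits $U$ at times at least $p$ apart. As $p\to\infty$, such orbits can therefore accumulate only on $\Omega$. The argument of step (1) now makes $s_t$ convex, for large $p$, on each compact interval of bounded orbits that misses $\Omega$.

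Nonnegative convex functions of bounded integral are locally uniformly Lipschitz. With (4.8), every sequence $s_t/M_t$ with $p\to\infty$ has an $L^1$-convergent subsequence, and all limits lie in one compact set $\mathcal K$.

If $t-t_0\to\infty$, a diagonal subsequence gives limits $\sigma_n\in\mathcal K$ of $s_{t-n}/M_{t-n}$ for every $n$. Since $c_t\to-a_*$ and the loss per step vanishes, $\sigma_0$ is the $n$th image of $\sigma_n$ under $z^2-a_*$. The convergence in (F2) is uniform on $\mathcal K$, so $\sigma_0=\rho$.

Finally, $s_t-F_t$ has mass $O(L^{-1/2}M_t)$ on $U$ by (4.6). Thus $F_t/M_t\to\rho$ in $L^1(U)$, and convexity makes the convergence uniform on $U'$. ∎

Inside the window, no central passage starting outside a hole ends in one. The flux into the trap comes from $F_t$ alone:

$$M_t-M_{t+1}=\frac{2b_t}{L}\,(\gamma+o(1))\,M_t\qquad(t-t_0\to\infty). \tag{4.9}$$

In particular $M_t\le Ce^{-(t-t_0)/CL}$, so almost every orbit is trapped.

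We also obtain expansion. A bounded orbit that avoids the traps for $n$ steps from $t_0$ satisfies

$$\left|\frac{\partial z(t_0+n)}{\partial z(t_0)}\right|\ge\frac{e^{n/CL}}{CL}. \tag{4.10}$$

Indeed, its reciprocal derivative up to its last visit to $U'$ is, up to normalization, one term of the sum bounded in (4.6). The next step has derivative at least $1/L$ in modulus, and (F1) covers the rest.

## V. THE SELF-CONSISTENT FIELD

We now prove Theorem 1. The field $e_t$ is always bounded, so $c_t\to-a_*$ uniformly. By (F2) we can choose $t_0\to\infty$, with $2t_0\le\min(t_p,p)$, so slowly that two things hold. The law $\mu_t$ is within $o(1)$ of $\nu$ in total variation for $t_0\le t\le2t_0$. The uniform law started at $t_0$ is also within $o(1)$ of $\nu$ at time $2t_0$.

Applying the same maps cannot increase the distance between two laws. For all $t\ge2t_0$ we may therefore replace $\mu_t$ by the evolved uniform law, at a cost $o(1)$.

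### A. Capture

In case (a) put $\lambda_t=\lambda(m(t/L))$. In case (c) do the same, but freeze $\lambda_t$ after $TL$ and consider only $t\le TL$.

Let $t^*$ be the first time after $t_0$ with $|e_t-\lambda_t|>\eta$, if there is one. From $t^*$ on, replace $e_t$ by $\lambda_t$. This leaves $\mu_t$ unchanged up to $t^*$, and Sec. IV applies to the modified field.

Compare the actual and predicted fluxes,

$$\varphi_t=M_t-M_{t+1},\qquad \bar\varphi_t=m\Big(\frac{t+1}L\Big)-m\Big(\frac tL\Big),\qquad \Gamma_t=\sum_{s<t}|\varphi_s-\bar\varphi_s|,$$

where $\varphi_s=0$ for $s<t_0$. Both fluxes are $O(1/L)$, and $|M_t-1+m(t/L)|\le\Gamma_t$.

A map trapped at time $s$ lies within $O(1/L)$ of $\zeta_{t-s}$ at every later time $t$, the index being read modulo $p$. Regarding $\psi$ as a function of $z$, (4.7) gives for $2t_0\le t\le t^*$

$$\int\psi\,d\mu_t=M_t\int\psi\,d\nu+\sum_{s<t}\varphi_s\,\psi(\zeta_{t-s})+o(1). \tag{5.1}$$

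The function $dm/d\tau$ has bounded variation. So the sums of $\bar\varphi_s$ over the $p$ residue classes differ by $O(1/L)$. Consequently the error in (3.3) is at most $C\Gamma_t+o(1)$.

Applied to the mean field, this gives $|e_t-\lambda_t|\le C\Gamma_t+o(1)$. The bound holds for the original field at $t^*$, and trivially for the modified field afterwards.

Insert it in (4.5), noting that $\Gamma_{t+p^2}=\Gamma_t+o(1)$. Since $2\beta(\lambda)=1+\sqrt{1-4\lambda}$, comparison of (4.9) with (3.2) yields

$$\Gamma_{t+1}\le\Gamma_t+\frac CL\big(\Gamma_t+o(1)\big),\qquad \Gamma_{2t_0}=o(1). \tag{5.2}$$

Hence $\Gamma_t=o(1)$ for $t\le TL$, for each fixed $T$.

In case (a), all later terms add at most $2(1-m(T))+o(1)$ to $\Gamma$, and $m(T)\to1$. Thus $\Gamma_t=o(1)$ uniformly for all time.

The bound on the field now contradicts the definition of $t^*$. So no modification occurred, and (3.3) holds. The estimate on $\Gamma_\infty$ gives (3.4). Almost every map is trapped because $M_t\to0$ and $\mu_{t_0}$ has a density. This proves (a) and (c).

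### B. No capture

In case (b), stop and modify the field in the same way, with $\lambda_t\equiv\lambda(0)$. Use the holes with $b_t\in[b,2b]$.

No passage in a chain ending in $H_t$ can start in $|u|\le b_0$. So (H2) applies to these chains with constants independent of $b$. Step (1) of the lemma then gives $s_t\le C$ on $H_t$, again independently of $b$.

The mass deleted up to time $TL$ is thus at most $CbT$. By (4.7), $\mu_t$ is within $CbT+o(1)$ of $\nu$ up to $\min(t^*,TL)$. For small $b$ this forces $t^*>TL$. Letting $p\to\infty$ and then $b\to0$ proves (b). ∎

## VI. THE FINITE LATTICE

We turn to Theorem 2, with $p$ large and fixed.

### A. Locked maps

Surround the attracting cycle of $u^2+\lambda(1)$ by a union $W$ of $\ell$ small open intervals. Choose them so that $\overline W$ is mapped into $W$, with contraction after rescaling each interval. Also fix a neighborhood $V_0$ of $0$ whose closure is carried into $W$. These properties persist for the $G_t$ as long as the field at each site satisfies

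$$|e_i(t)-\lambda(1)|\le\eta_0, \tag{6.1}$$

with $\eta_0$ small and independent of $p$. We call a map *locked* once $Ez(t)\in W$.

A map that never locks either avoids the traps, or stays in one with $u\notin V_0\cup W$. By (4.9) and (F1), such orbits have measure zero in a prescribed field. By (4.10) and (F1), their derivatives over $n$ steps tend to infinity uniformly.

Locked maps contract even when their interaction is included. Consider a tangent vector to their coupled motion, or the difference of two fully locked solutions with the same phases. In the $n$th block of $p$ steps, let $X_n$ be the largest rescaled variation of $u$ at a return, and $Y_n$ the largest variation of a field. A passage has $|\delta z|\le C(|\delta u|+\max|\delta e|)/L$ by Sec. IV B. The rows of $J$ sum to one, so

$$X_{n+1}\le qX_n+C(Y_n+Y_{n+1}),\qquad Y_{n+1}\le\frac CL\,(X_n+X_{n+1}+Y_n+Y_{n+1}). \tag{6.2}$$

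For large $p$, the combination $X_n+L^{1/2}Y_n$ therefore decays geometrically, uniformly in $N$.

Suppose all maps are locked and (6.1) persists. Comparing the solution with its shift by $\ell p$ shows that it converges to a periodic orbit, and (6.2) makes that orbit linearly stable. Equal band populations maintain (6.1). Hence the stable cluster state exists whatever the value of $\lambda(0)$.

### B. Most maps lock

In the infinite lattice, (6.1) holds with $\eta_0/2$ at all late times, and almost every map locks. Given $\eta>0$, choose a late time $t_1$ by which a fraction greater than $1-\eta/2$ has locked.

Let $y_j(t)$ start from the same value as $x_j(t)$ but move in the field of the infinite lattice. The $y_j$ are independent. Hoeffding's inequality gives, for $v>0$,

$$\Pr\Big(\max_i\Big|\sum_jJ_{ij}f_a(y_j(t))-h(t)\Big|>v\Big)\le2N\exp\Big(-\frac{v^2}{2\max_i\sum_jJ_{ij}^2}\Big).$$

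This tends to zero by (2.2). Induction on $t$ then gives $\max_i|x_i(t)-y_i(t)|\to0$ in probability for $t\le t_1$.

Apply the same inequality to the event that $y_j$ has locked in a given phase. Since $W$ is open, the following holds with probability tending to one. In every row of $J$ the unlocked sites have weight at most $\eta$, and the band weights differ from the $\theta_r$ by $O(\eta)$ in total.

By (3.4), these locked maps keep (6.1) true at the next step, whatever the others do. In turn (6.1) keeps them locked. Both properties therefore hold forever.

### C. The remaining maps lock

Let $S$ be the set of sites that never lock. We show that $S$ is almost surely empty when $\eta$ is small, depending on $p$ but not on $N$.

Fix $S\ne\emptyset$ with weight at most $\eta$ in every row. Let $\mathcal X$ be the set of states in $[-1,1]^N$ such that (6.1) holds forever, the sites of $S$ never enter $W$, and all other sites enter $\overline W$ within $p$ steps. It is compact and forward invariant. The lattice map is polynomial and its Jacobian does not vanish identically, so preimages of null sets are null. It suffices to prove that $\mathcal X$ has zero volume.

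Split a tangent vector as $(v',v_S)$ and use maximum norms. Drop the couplings $J_{ij}$ with $j\in S$ from the tangent equation. The $n$-step derivative then becomes block triangular.

By Sec. VI A we can choose $n$, independently of $N$, so that the locked block has norm at most $1/4$ and the diagonal $S$ block expands by at least $4$. The remaining block has norm at most some $R\ge1$, also independent of $N$. Restoring the dropped terms changes the derivative by at most $C(n)\eta$. For small $\eta$, the $n$-step map $\Phi$ thus preserves the cone $\|v'\|\le\|v_S\|/R$ near $\mathcal X$, and at least doubles $\|v_S\|$ in it.

We now follow Bowen [12]. If $\mathcal X$ has positive volume, it meets some plane $\Pi$ parallel to the $S$ coordinates in a set of positive measure. Fix a small $r$. For $x\in\mathcal X\cap\Pi$, let $\Delta_k(x,r)$ be the piece of $\Pi$ that $\Phi^k$ maps to a graph over the ball of radius $r$ around $\Phi^k(x)$ in the $S$ coordinates. The block estimates bound the second derivatives of these graphs and give backward contraction along them. Hence $\Phi^k$ has bounded volume distortion on each piece.

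Take a maximal disjoint family of the $\Delta_k(x,r)$. The corresponding $\Delta_k(x,4r)$ cover $\mathcal X\cap\Pi$, so the family has total volume bounded below. It also lies in a shrinking neighborhood of the compact set $\mathcal X\cap\Pi$. For some member, the proportion outside $\mathcal X$ must therefore tend to zero as $k\to\infty$.

By bounded distortion, a limit of the image graphs lies entirely in $\mathcal X$. Its iterates contain graphs of radius $2^jr$ for every $j$. This is impossible in a bounded set, so $\mathcal X$ is null.

All maps therefore lock, and Sec. VI A gives convergence. Since $\eta$ was arbitrary, the populations tend to the $\theta_r$.

It remains to bound the largest diameter $\omega$ of a cluster, meaning a set of maps with the same phase modulo $\ell p$. The rows of $J$ give these clusters weights that agree up to an error $\kappa_N\to0$. The fields at two sites then differ by at most $C(\omega+\kappa_N)$. Contraction gives $\omega\le C(\omega+\kappa_N)/L$, so $\omega\to0$. For GCML, $\kappa_N=0$ and $\omega=0$. ∎

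## VII. A FIXED CHAOTIC ELEMENT MAP

Windows obeying (I) and (II) accumulate at every mixing Misiurewicz parameter $a_*$, and $h_1$ can be made as close to $h_0$ as we like. To see this, recall that periodic measures are dense among the invariant measures of a mixing interval map [17]. Choose a cycle with mean near $h_0$ which the critical orbit does not hit.

Since $Q\ne0$, for large $n$ there is a parameter interval next to $a_*$ on which $f_a^n(0)$ sweeps an interval of fixed length, while the earlier iterates stay away from $0$. By mixing, some of these parameters bring the orbit to the chosen cycle in boundedly many further steps. Keep those for which it follows the cycle for $n^2$ steps. Their images again sweep an interval of fixed length, and one of them hits $0$ after boundedly many more steps. The two connections can be taken from fixed finite sets of preimages, so (I) holds.

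By (3.5) and Theorem 2, formation can thus occur arbitrarily many window widths away from the window itself.

Now let $\mathcal M$ be the Cantor set of parameters between the last band merging and $a=2$ that lie in no open window. Apart from countably many end points, these maps are mixing and have no attracting cycle. The mixing Misiurewicz parameters are dense in $\mathcal M$ [14,16].

**Corollary.** Fix $\mu_0$. For every $a$ in a dense $G_\delta$ subset of $\mathcal M$, there are intervals of $\varepsilon$ arbitrarily close to zero on which GCML and EGCML converge from a random start to an MSCA, with probability tending to one as $N\to\infty$.

For the proof, take windows with $|h_1-h_0|<0.1$. If $|A+2|<0.1$ and $1.6\le K(2-h_1)\le1.8$, then $\lambda(1)\in(-0.5,-0.1)$ and $|\lambda(0)-\lambda(1)|\le0.18$. So Theorem 2 applies with $\ell=1$ for large $p$.

Such a window lies in no window of smaller period. Otherwise (I) would give a periodic interval around $0$ of length at least $\delta$, which mixing forbids near $a_*$. Its closing point, at $A=-2+o(1)$, therefore belongs to $\mathcal M$.

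For each $n$, keep the windows to which Theorem 2 applies and for which both $\varepsilon$ and the sum in (3.4) are below $1/n$. The union of their intervals $|A+2|<0.1$ is open and dense in $\mathcal M$. Baire's theorem finishes the proof. ∎

## VIII. CONCLUSION

We have replaced a necessary condition for the symmetric cluster attractor by a proof that it forms, for long windows satisfying (I) and (II). The turbulent maps keep their invariant density while they leak into the window. The leak is slow compared with the period, so it fills all phases equally. It also moves the mean field from $h_0$ to $h_1$, and capture runs to completion when the window stays open at both ends of this motion. The argument uses only (2.2), which explains why GCML and EGCML share the phenomenon.

The results are asymptotic in $p$, with $N$ taken large after $p$ is fixed. They do not cover the particular case $p=3$, $a=1.90$ simulated in [2]. Theorem 1(b) concerns times of order $L$ and does not exclude later capture. The set in the corollary is large in the topological sense, and we make no claim about its measure. The motion after the edge is reached in case (c) remains open, and it is a natural place to look for the quasi-clusters and the attractors with fewer clusters reported in [2,4].
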